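\documentclass[a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ve}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Bound clusters of lattice fermions]{Bound clusters of lattice fermions \\ with contact attraction at strong coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
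We determine when two species of fermions on $\Z^d$, $d\geqslant 2$, coupled by a strong on-site attraction $U$, form bound states larger than the dimer. The particle numbers $N\geqslant M$ are arbitrary. If the majority species is not the heavier one, and in particular in the ordinary Hubbard model, the ground state energy is exactly $M$ times the energy of one dimer, as soon as $U$ exceeds a value independent of $N$ and $M$. This remains true up to the mass ratio $1+cU^{-2/(d+2)}$ and fails beyond $1+CU^{-2/(d+2)}$. For $d\geqslant 3$ we also locate the critical ratio at each given $M$: it exceeds one by an amount of order $U^{-2/(d+2)}+M^{-2/d}$. As a consequence there are arbitrarily large bound clusters whose proper subsystems bind into nothing larger than dimers. The proof combines a unitary transformation that is exact on the dimer at rest with kinetic energy inequalities for unpaired fermions in an arbitrary background of pairs.
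\end{abstract}

\maketitle

\tableofcontents

\section{Introduction. Few-body thresholds and many-body binding.}

The system studied here consists of $N$ identical fermions of one species and $M$ of a second species, which hop on $\Z^d$ and attract each other with strength $U$ when they sit on the same site. This is the attractive Hubbard model, the lattice form of a zero-range interaction. The hopping amplitudes are $1$ and $\tau$, so that $\tau$ is the mass of the first species divided by the mass of the second.

For large $U$ two different fermions form a dimer, with binding energy $\ve$. If $N\geqslant M$, one can build $M$ dimers and move all the pieces far apart, so the ground state energy satisfies
\begin{equation}\label{eq:question}
E(N,M)\;\leqslant\;-M\ve\,.
\end{equation}
We ask whether equality holds for all $N$ and $M$, or whether larger clusters exist. The answer decides which objects make up the polarised gas at low density.

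\emph{Physical} discussions of this question rest on the Pauli principle and on few-body calculations \cite{Mattis,Kornilovitch}. At equal masses one expects no clusters, since a third fermion cannot join a doubly occupied site. A heavy majority is known to favour binding. In one dimension unequal masses produce trimers and larger composites \cite{OBJ}, and in the three-dimensional zero-range model a trimer appears at mass ratio $8.17$ \cite{KM}.

\emph{Mathematical} results have been obtained along the following lines.
\begin{itemize}
\item The equal-mass chain is solved by the Bethe ansatz \cite{LW}.
\item The $2+1$ problem at strong coupling has been analysed on $\Z^3$ by Abdullaev, Khalkhuzhaev, and Kholmatov \cite{AKK}, and on $\Z^2$ by Dolgopolov \cite{Dolgopolov}. They obtain critical mass ratios that depend on the total quasi-momentum.
\item In the continuum, Moser and Seiringer proved stability of the $N+1$ and $2+2$ zero-range systems in suitable ranges of masses \cite{MS1,MS2}.
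\item The closest work is that of Goto \cite{Goto}. Using Lieb's spin reflection positivity \cite{Lieb}, it proves equality in \eqref{eq:question} for \emph{equal masses and $N=M$}, on the lattice and in the continuum. For $N>M$ it gives a lower bound that does not match \eqref{eq:question}. At fixed particle numbers and large $U$ the lattice bound \cite[Corollary 2.3]{Goto} behaves like $-U\sqrt{NM}$, whereas $\ve\sim U$.
\end{itemize}
To our knowledge, for $d\geqslant 2$ no previous result gives $E(N,M)$ for general $N\neq M$, or for general particle numbers and unequal masses.

Large $U$ does not make the problem a routine perturbation, for two reasons.

First, the claim is an exact identity. An expansion in $1/U$ of any finite order leaves an error proportional to $M$, and any such error is fatal.

Next, the leading order has no margin. At equal masses an unpaired fermion moves without any cost through dimers arranged as in Yang's $\eta$-paired states \cite{Yang}. This is the attractive counterpart of Nagaoka's ferromagnetism \cite{Nagaoka}. Whether it leads to binding is decided at order $1/U$, and it has to be decided in the presence of arbitrarily many particles.

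Our main results, Theorems \ref{thm:nobinding} and \ref{thm:binding} and Corollary \ref{cor:clusters}, hold for $d\geqslant 2$ and all large $U$. They give respectively:
\begin{itemize}
\item the identity $E(N,M)=-M\ve$ for all $N\geqslant M$ when $\tau\leqslant 1+cU^{-2/(d+2)}$, and, if $d\geqslant 3$, also when $\tau\leqslant 1+cM^{-2/d}$;
\item the strict inequality $E(N,M)<-M\ve$ for all $N>M$ when $\tau\geqslant 1+C(U^{-2/(d+2)}+M^{-2/d})$;
\item the size of the smallest cluster, which for $d\geqslant 3$ is of order $(\tau-1)^{-d/2}$ in the regime $\tau\geqslant 1+CU^{-2/(d+2)}$.
\end{itemize}
Thus the expectation at equal masses is correct, but equal masses are critical in the limit $U\to\infty$. For $d\geqslant 3$ no calculation with a fixed number of particles can detect this.

Several ideas in the proof are borrowed. The dressing is a Schrieffer--Wolff transformation, as in \cite{MGY,DFF}, controlled in local norms of the type used in \cite{ADHH}. We adjust it so that it is exact on one state, the dimer at rest, and this removes the error proportional to $M$. The estimates of Section \ref{sec:motion} use Nagaoka's loop argument, graded permutations \cite{Sutherland}, comparison of exchange forms along paths \cite{DSC}, and a standard unit flow on $\Z^d$ \cite{LP}. The exponent $2/(d+2)$ comes from the balance familiar from the Nagaoka polaron \cite{WA}. The trial state of Theorem \ref{thm:binding} is in the spirit of segregation in the Falicov--Kimball and asymmetric Hubbard models \cite{FLU,Ueltschi}. All the estimates we need are proved below.

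Some questions remain open. We do not treat intermediate couplings, and in particular we do not settle the polarised problem for the continuum zero-range model. The constants $c$ and $C$ are not optimal, and for $d=2$ we do not determine how the critical ratio depends on $M$.

\bigskip

\textbf{Notation.} Throughout, $d\geqslant 2$ and $\theta\in(0,\frac12]$ are fixed, and $\tau\in[\theta,\theta^{-1}]$. The constants $c,C,U_0$ and those implicit in $O(\cdot)$ depend only on $d$ and $\theta$, and we assume $U\geqslant U_0$ with $U_0$ large enough. Operator inequalities are meant on every sector with fixed particle numbers.

\medskip

\begin{tabular}{cl}
$|x|$ & $\ell^1$-norm of $x\in\Z^d$ \\
$\sigma_x$ & the sign $(-1)^{|x|}$ \\
$\sum_{(x,y)}$ & sum over ordered pairs of nearest neighbours \\
$\sum_{\{x,y\}}$ & sum over the edges of $\Z^d$ \\
$A$ & adjacency operator of $\Z^d$ \\
$|B|^2$ & the operator $B^*B$ \\
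$\langle B\rangle$ & the expectation $\langle\Psi,B\Psi\rangle$ \\
$|0\rangle$ & Fock vacuum
\end{tabular}

\section{The model and its local variables}

\subsection{The Hamiltonian}~

Let $a_x,b_x$, $x\in\Z^d$, be mutually anticommuting fermionic annihilation operators, with number operators $\cN_a,\cN_b$, and let $p_x:=b_xa_x$. The Hamiltonian is
\begin{equation}
H\;:=\;\sum_{\{x,y\}}\big(|a_x-a_y|^2+\tau|b_x-b_y|^2\big)-U\sum_x p_x^*p_x\,.
\end{equation}
We denote by $E(N,M)$ the bottom of its spectrum in the sector $\cN_a=N$, $\cN_b=M$, and we set $\ve:=-E(1,1)$. Clearly $E(1,0)=E(0,1)=0$. Placing finitely supported trial states far apart gives
\begin{equation}\label{eq:subadd}
E(N+N',M+M')\;\leqslant\;E(N,M)+E(N',M')\,,
\end{equation}
whence \eqref{eq:question}. The reverse inequality amounts to the positivity of
\[
\cH\;:=\;H+\ve\,\cN_b\,.
\]

\subsection{Atoms, defects, and pairs}~

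A site can be empty, or carry an \emph{atom} (an $a$-particle alone), a \emph{defect} (a $b$-particle alone), or a \emph{pair}. Let $o_x$ be the projection onto the states where $x$ is empty, and set
\[
u_x:=a_x(1-b_x^*b_x)\,,\quad v_x:=b_x(1-a_x^*a_x)\,,\quad n_x:=u_x^*u_x\,,\quad \nu_x:=v_x^*v_x\,.
\]
Each of $u_x,v_x,p_x$ maps one state of the site to the empty state and kills the other three. Hence the product of any two of them at the same site vanishes. The operators $u_x,v_x$ are odd, and $p_x,o_x$ are even. We write
\[
\cN_u:=\sum_xn_x\,,\qquad \cV:=\sum_x\nu_x\,,\qquad\cN_p:=\sum_xp_x^*p_x\,,
\]
and $P$ for the projection onto $\ker\cV$. With $\lambda:=\ve+2d(1+\tau)$ one has $\cH=D+T$, where
\begin{align*}
D&\;:=\;2d\,\cN_u+(\lambda-2d)\,\cV+(\lambda-U)\,\cN_p\,,\\
T&\;:=\;-\sum_{(x,y)}(a_x^*a_y+\tau b_x^*b_y)\,.
\end{align*}
Inserting $a_x=u_x+v_x^*p_x$ and $b_x=v_x-u_x^*p_x$ gives $T=T_0+T_++T_-$, with $T_-=T_+^*$ and
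\begin{equation}\label{eq:T}
\begin{split}
T_0&\;=\;\sum_{(x,y)}\big(-u_x^*u_y-\tau v_x^*v_y+\tau(u_yp_x)^*u_xp_y+(v_yp_x)^*v_xp_y\big)\,,\\
T_+&\;=\;\sum_{(x,y)}v_y^*u_x^*F_{xy}\,,\qquad F_{xy}\;:=\;o_xp_y+\tau o_yp_x\,.
\end{split}
\end{equation}
The operator $T_0$ commutes with $\cV$. The operator $T_+$ replaces a pair by an atom and a defect, so
\begin{equation}\label{eq:DT}
[D,T_\pm]\;=\;\pm U\,T_\pm\,.
\end{equation}

\subsection{The dimer}~

For $\varphi\in\ell^1(\Z^d)$ let $\Omega_\varphi:=\sum_{z,w}\varphi(w)\,a^*_{z+w}b_z^*|0\rangle$, regarded as a bounded function of the two positions. Let $\delta$ be the indicator of the origin, and let $\Omega:=\Omega_\delta=\sum_zp_z^*|0\rangle$ be the bare pair at rest.

\begin{lemma}\label{lem:dimer}
One has $\lambda=U+2d(1+\tau)^2U^{-1}+O(U^{-3})$. There is a positive function $\phi$ on $\Z^d$ with $\cH\Omega_\phi=0$ and
\begin{gather*}
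\phi(0)=1+O(U^{-2})\,,\qquad \phi(w)=(1+\tau)U^{-1}+O(U^{-3})\quad\textrm{for }|w|=1\,,\\
\phi(w)\leqslant (C/U)^{|w|}\quad\textrm{for }w\neq 0\,.
\end{gather*}
\end{lemma}

\begin{proof}
For $\lambda'\in[U,2U]$ set $\kappa:=(1+\tau)/\lambda'$ and $\phi:=\sum_{n\geqslant 0}\kappa^nA^n\delta$. Then $\phi(0)=1+2d\kappa^2+O(\kappa^4)$, $\phi(w)=\kappa+O(\kappa^3)$ for $|w|=1$, and $0<\phi(w)\leqslant 2(2d\kappa)^{|w|}$. By continuity we can choose $\lambda'$ with $\lambda'=U\phi(0)$, and this $\lambda'$ has the stated expansion. With this choice $(\lambda'-(1+\tau)A)\phi=U\phi(0)\delta$, that is, $H\Omega_\phi=-(\lambda'-2d(1+\tau))\Omega_\phi$.

The off-diagonal entries of the two-body Hamiltonian are non-positive and $\Omega_\phi$ is positive. By the Schur test, $H\geqslant-(\lambda'-2d(1+\tau))$ in this sector. Cutting off $\Omega_\phi$ at large $|z|$ shows that the bound is optimal. Hence $\lambda'=\lambda$.
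\end{proof}

\section{The effective Hamiltonian}

\subsection{The leading terms}\label{sec:forms}~

Set $f_x^0:=o_x$ and $f_x^2:=\sigma_xp_x$. For any two distinct sites define
\begin{equation}\label{eq:Txy}
\cT_{xy}\;:=\;\sum_{s\in\{0,2\}}|u_xf_y^s-u_yf_x^s|^2+2|u_xu_y|^2\,.
\end{equation}
With $\chi_x^s:=(f_x^s)^*u_x$, expanding the squares gives
\begin{equation}\label{eq:Tchi}
\cT_{xy}\;=\;n_x+n_y-\sum_{s\in\{0,2\}}\big((\chi_x^s)^*\chi_y^s+(\chi_y^s)^*\chi_x^s\big)\qquad\textrm{on }\ker(\nu_x+\nu_y)\,.
\end{equation}
The three basic non-negative operators are
\[
\cT:=\sum_{\{x,y\}}\cT_{xy}\,,\qquad\cG:=\sum_{\{x,y\}}|p_x-p_y|^2\,,\qquad\cA:=\sum_{(x,y)}|u_xp_y|^2\,.
\]
They measure the kinetic energy of the atoms, the kinetic energy of the pairs, and the number of contacts between atoms and pairs. We also need
\begin{align*}
\cT_\tau&:=\cT+(\tau-1)\cS\,,\qquad \cS:=\sum_{(x,y)}(u_yp_x)^*u_xp_y\,,\\
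\cG_\tau&:=2d(1+\tau)^2\cN_p-\sum_{(x,y)}|F_{xy}|^2\,,\\
\cX&:=\sum_y\sum_{x\neq x'}(u_{x'}F_{xy})^*\,u_xF_{x'y}\,,
\end{align*}
where in $\cX$ both $x$ and $x'$ are neighbours of $y$. All these operators commute with $\cV$.

\begin{lemma}\label{lem:leading}~
\begin{itemize}
\item[(i)] $\cT_\tau\geqslant\min\{1,\tau\}\,\cT+(1-\tau)\cA$ and $\cG_\tau\geqslant2\tau\cG$.
\item[(ii)] $\cT_\tau$, $\cG_\tau$, and $\cX$ annihilate $\Omega$.
\item[(iii)] On $\ker\cV$ one has $2d\,\cN_u+T_0=\cT_\tau$ and $2d(1+\tau)^2\cN_p-T_-T_+=\cG_\tau+\cX$.
\end{itemize}
\end{lemma}

\begin{proof}
Neighbouring sites have opposite signs $\sigma$. Hence $\cA+\cS=\sum_{\{x,y\}}|u_xp_y+u_yp_x|^2$ lies between $0$ and $\cT$, which gives the first bound in (i). The vectors $o_xp_y\Psi-o_yp_x\Psi$, $(1-o_x)p_y\Psi$, and $(1-o_y)p_x\Psi$ are mutually orthogonal. Therefore the contribution of the edge $\{x,y\}$ to $\cG_\tau$ is
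\begin{multline*}
(1+\tau)^2(|p_x|^2+|p_y|^2)-|F_{xy}|^2-|F_{yx}|^2\\
=\;2\tau|p_x-p_y|^2+(1+\tau^2)\big(|(1-o_x)p_y|^2+|(1-o_y)p_x|^2\big)\,.
\end{multline*}
This proves the second bound in (i), and also $\cG_\tau\Omega=0$. The operators $\cT_\tau$ and $\cX$ vanish on states without atoms, so (ii) follows.

For neighbours, $(\chi^0_x)^*\chi^0_y=u_x^*u_y$ and $(\chi_x^2)^*\chi_y^2=-(u_xp_y)^*u_yp_x$. Comparing \eqref{eq:T} with \eqref{eq:Tchi} gives the first identity in (iii). If $\cV\Psi=0$, the terms of $T_+\Psi$ with different $y$ have their only defect at different sites. Thus
\[
\|T_+\Psi\|^2\;=\;\sum_y\Big\|\sum_{x:\,|x-y|=1}u_x^*F_{xy}\Psi\Big\|^2\;=\;\sum_{(x,y)}\|F_{xy}\Psi\|^2-\langle\cX\rangle\,,
\]
where we used $u_xu_{x'}^*=-u_{x'}^*u_x$ for $x\neq x'$. This is the second identity.
\end{proof}

\subsection{The dressing transformation}~

By an \emph{interaction} we mean a translation covariant family $\Phi=(\Phi_X)$, indexed by finite connected sets $X\subset\Z^d$, such that $\Phi_X$ acts on the Fock space of $X$, conserves both particle numbers, and kills the vacuum of $X$. We set
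\[
\|\Phi\|_\kappa\;:=\;\sum_{X\ni0}e^{\kappa|X|}\,\|\Phi_X\|\,,
\]
and we use the symbol $\Phi$ also for the operator $\sum_X\Phi_X$. Since $\Phi_X$ vanishes when $X$ is empty of particles, this operator has norm at most $(N+M)\|\Phi\|_0$ on the sector $(N,M)$.

The commutator of two interactions is the interaction that assigns $[\Phi_X,\Phi_Y']$ to $X\cup Y$ when $X\cap Y\neq\emptyset$. Distinguishing the cases $0\in X$ and $0\in Y$, and using $|X|e^{-\eta|X|}\leqslant(e\eta)^{-1}$, one finds
\[
\|[\Phi,\Phi']\|_{\kappa-\eta}\;\leqslant\;2\eta^{-1}\|\Phi\|_\kappa\|\Phi'\|_\kappa\,,\qquad 0<\eta\leqslant 1\leqslant\kappa\,.
\]
Applying this $n$ times with $\eta=1/n$ gives
\begin{equation}\label{eq:nested}
\big\|[\cdots[\Phi,\underbrace{S],\dots,S}_{n}]\big\|_{\kappa-1}\;\leqslant\;n!\,(2e\|S\|_\kappa)^n\,\|\Phi\|_\kappa\,.
\end{equation}

Let $\phi_\perp:=\phi-\phi(0)\delta$, with $\phi$ from Lemma \ref{lem:dimer}, and define
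\[
\vartheta:=\arctan\frac{\|\phi_\perp\|_2}{\phi(0)}\,,\qquad G:=\vartheta\,\frac{\phi_\perp}{\|\phi_\perp\|_2}\,,\qquad g:=G-\frac{1+\tau}{U}\,\mathbf{1}_{\{|w|=1\}}\,.
\]
Then $G=(1+O(U^{-2}))\phi_\perp$. Hence $g(w)=O(U^{-3})$ for $|w|=1$, and $|g(w)|\leqslant(C/U)^{|w|}$ for $|w|\geqslant2$. The generator of the transformation is $S:=S_1+S_2$, where
\[
S_1:=\frac{T_--T_+}{U}\,,\qquad S_2:=\sum_z\sum_{w\neq0}g(w)\big(u_{z+w}^*v_z^*p_z-p_z^*v_zu_{z+w}\big)\,.
\]
We assign the term $(z,w)$ of $S_2$ to a shortest path from $z$ to $z+w$. Then $\|S_1\|_7=O(U^{-1})$ and $\|S_2\|_7=O(U^{-2})$. The operator $S$ is real and anti-symmetric, so $\cH$ is unitarily equivalent to
\[
\widetilde{\cH}\;:=\;e^{-S}\cH e^S\,.
\]
We define the remainder $R$ by
\begin{equation}\label{eq:Htilde}
\widetilde{\cH}\;=\;(\lambda-2d)\cV+\cT_\tau+U^{-1}(\cG_\tau+\cX)+R\,.
\end{equation}

\begin{lemma}\label{lem:R}
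The operator $R$ is real and symmetric, and it has the following properties.
\begin{itemize}
\item[(i)] $R=R_0+R_1+R_2$ for interactions with $\|R_j\|_5\leqslant CU^{-j}$, $PR_0=R_0P=0$, and $PR_1P=0$.
\item[(ii)] $R=0$ on the sectors with $M=0$.
\item[(iii)] $R\,\Omega=0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By \eqref{eq:DT},
\[
Y\;:=\;[\cH,S]\;=\;-(T_++T_-)+[D,S_2]+[T,S_1]+[T,S_2]\,.
\]
In the norm $\|\cdot\|_6$ the four terms are $O(1)$, $O(U^{-1})$, $O(U^{-1})$, and $O(U^{-2})$. By \eqref{eq:nested}, the commutator series gives $\widetilde{\cH}=\cH+Y+\frac12[Y,S]+O(U^{-2})$ in the norm $\|\cdot\|_5$. Since $[T_++T_-,S_1]=2U^{-1}[T_+,T_-]$, we obtain
\[
\widetilde{\cH}\;=\;D+T_0+[D,S_2]+[T_0,S_1]+U^{-1}[T_+,T_-]+O(U^{-2})\,.
\]
Set
\begin{align*}
R_0&:=2d\,\cN_u+T_0-\cT_\tau\,,\\
R_1&:=[D,S_2]+[T_0,S_1]+U^{-1}\big(2d(1+\tau)^2\cN_p+[T_+,T_-]-\cG_\tau-\cX\big)\,.
\end{align*}
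By Lemma \ref{lem:dimer}, $R_2:=R-R_0-R_1$ is $O(U^{-2})$. The operator $R_0$ commutes with $\cV$ and vanishes on $\ker\cV$ by Lemma \ref{lem:leading}(iii). The first two terms of $R_1$ change $\cV$ by $\pm1$. The last term vanishes on $\ker\cV$, by Lemma \ref{lem:leading}(iii) and $T_-P=0$.

(ii) When $M=0$ one has $S=\cV=\cG_\tau=\cX=0$ and $\cH=\cT_\tau$.

(iii) In the two-body sector the matrices of $\cH$ and $S$ have uniformly summable rows, so they act on bounded functions. On the functions $\Omega_\varphi$, the operator $S$ acts by $\varphi\mapsto\varphi(0)G-\langle G,\varphi\rangle\delta$. Thus $e^S$ maps $\delta$ to $\cos\vartheta\,\delta+\sin\vartheta\,\phi_\perp/\|\phi_\perp\|_2$, which is a multiple of $\phi$. It follows that $\widetilde{\cH}\Omega=0$. The other terms in \eqref{eq:Htilde} annihilate $\Omega$ by Lemma \ref{lem:leading}(ii).
\end{proof}

\subsection{Control of the remainder}~

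Property (iii) is what allows us to bound $R$ without any term proportional to the number of particles.

\begin{proposition}\label{prop:R}
One has $\pm R\leqslant C(\cV+U^{-2}\cG)$.
\end{proposition}

\begin{proof}
\emph{Step 1: normal ordering.} A \emph{configuration} $I$ is a finite set of sites, each marked as an atom, a defect, or a pair. Let $e(I)$ be the product, in lexicographic order, of the corresponding operators $u_x,v_x,p_x$, and let $|I\rangle:=e(I)^*|0\rangle$.

On the Fock space of $X$ there are $16^{|X|}$ matrix units $e(I)^*\big(\prod_{x\in X}o_x\big)e(J)$. Inserting $o_x=1-n_x-\nu_x-p_x^*p_x$ turns each of them into at most $4^{|X|}$ terms of the form $\pm e(I')^*e(J')$. Since $64<e^5$, we get
\begin{equation}\label{eq:cj}
R_j=\sum_{I,J}c_j(I,J)\,e(I)^*e(J)\,,\qquad{\sum_{I,J}}'\,(1+\ell_{IJ})^2\,|c_j(I,J)|\;\leqslant\;CU^{-j}\,.
\end{equation}
Here $\ell_{IJ}$ is the diameter of the set of sites occupied in $I$ or $J$, and the primed sum has one term for each translation class. Only non-empty $I,J$ with the same particle numbers occur. Moreover
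\begin{equation}\label{eq:triangular}
\langle I|R_j|J\rangle\;=\;\sum_L\pm\,c_j(I\setminus L,J\setminus L)\,,
\end{equation}
where $L$ runs over the common sub-configurations of $I$ and $J$. This system is triangular, so the matrix elements determine the coefficients. In particular $c:=c_0+c_1+c_2$ is real and symmetric.

\emph{Step 2: vanishing coefficients.} Induction on the size of $I$ in \eqref{eq:triangular}, together with Lemma \ref{lem:R}(i) and (ii), gives:
\begin{itemize}
\item $c_0(I,J)=0$ unless both $I$ and $J$ contain a defect;
\item $c_1(I,J)=0$ unless at least one of them contains a defect;
\item $c(I,J)=0$ if $I$ and $J$ consist of atoms only.
\end{itemize}
Let $[z]$ be the configuration made of a single pair at $z$. By \eqref{eq:triangular}, $c(I,[z])=\langle I|R|[z]\rangle$. Hence Lemma \ref{lem:R}(iii) gives
\begin{equation}\label{eq:rowsum}
\sum_zc(I,[z])\;=\;0\qquad\textrm{for every }I\,.
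\end{equation}

\emph{Step 3: estimates.} The remaining configurations are of three types.

(a) $J$ contains a defect at some $y$. Then $\|e(J)\Psi\|\leqslant\|v_y\Psi\|$.

(b) $J$ has no defect, but has a pair at some $z$ and another occupied site $y$. Since $u_yp_y=p_yp_y=0$, we may replace the factor $p_z$ in $e(J)$ by $p_z-p_y$. Thus $\|e(J)\Psi\|\leqslant\|(p_z-p_y)\Psi\|$.

(c) $J=[z]$. Then $I$ is either a single pair, or one atom and one defect. In the second case let $y$ be the site of the defect. By \eqref{eq:rowsum},
\[
\sum_zc(I,[z])\,e(I)^*p_z\;=\;\sum_zc(I,[z])\,e(I)^*(p_z-p_y)\,,
\]
and the adjoint terms are rewritten in the same way. In the first case, symmetry and \eqref{eq:rowsum} give
\[
\sum_{y,z}c([y],[z])\,p_y^*p_z\;=\;-\frac12\sum_{y,z}c([y],[z])\,|p_y-p_z|^2\,.
\]

Every term of $\langle R\rangle$ is now bounded by $|c(I,J)|$ times two factors. A configuration with a defect contributes a factor $\|v_y\Psi\|$. A configuration without defects contributes a factor $\|(p_z-p_y)\Psi\|$ with $|z-y|\leqslant\ell_{IJ}$. We sum over translates using the Cauchy--Schwarz inequality and
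\[
\sum_t\|v_{y+t}\Psi\|^2=\langle\cV\rangle\,,\qquad\sum_t\|(p_{z+t}-p_{y+t})\Psi\|^2\leqslant|z-y|^2\langle\cG\rangle\,.
\]
By \eqref{eq:cj} and Step 2,
\[
|\langle R\rangle|\;\leqslant\;C\big(\langle\cV\rangle+U^{-1}\langle\cV\rangle^{1/2}\langle\cG\rangle^{1/2}+U^{-2}\langle\cG\rangle\big)\,,
\]
which proves the claim.
\end{proof}

\section{Motion of atoms among pairs}\label{sec:motion}

It remains to control $\cX$, and for $\tau>1$ also $\cA$. The term $U^{-1}\cX$ has no sign and has the same order as $U^{-1}\cG_\tau$, so it must be absorbed by the kinetic energy of the atoms.

For a finite set $W$ we write $\cT_W,\cG_W,\cA_W,\cV_W$ for the sums restricted to the edges or sites in $W$. They all commute with $\cV_W$.

\subsection{Transpositions}~

For a finite permutation $\pi$ of $\Z^d$ let $\Gamma_\pi$ be the unitary operator that fixes $|0\rangle$ and satisfies
\[
\Gamma_\pi\,a_x\,\Gamma_\pi^*=a_{\pi x}\,,\qquad\Gamma_\pi\,\sigma_xb_x\,\Gamma_\pi^*=\sigma_{\pi x}b_{\pi x}\,.
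\]
This is a representation of the permutation group. It maps $u_x,n_x,f_x^s$ to $u_{\pi x},n_{\pi x},f_{\pi x}^s$. Let $\Pi_{xy}$ be the operator associated with the transposition of $x$ and $y$. It is the identity on states where both sites are empty. Consequently
\[
u_xf_y^s(1-\Pi_{xy})=u_xf_y^s-u_yf_x^s\,,\qquad u_xu_y(1-\Pi_{xy})=2u_xu_y\,.
\]
Summing over the three possible states of $y$, we get
\begin{equation}\label{eq:TPi}
\cT_{xy}\;\leqslant\;|n_x(1-\Pi_{xy})|^2\;\leqslant\;2\cT_{xy}\qquad\textrm{on }\ker(\nu_x+\nu_y)\,.
\end{equation}
In the same way, for neighbouring sites,
\begin{equation}\label{eq:FPi}
o_xp_y+o_yp_x\;=\;o_xp_y(1-\Pi_{xy})\,.
\end{equation}

The next lemma is a local form of Nagaoka's argument. It is the step that fails for $d=1$.

\begin{lemma}\label{lem:window}
Let $z\neq x$ be two neighbours of $y$. Let $W$ be a unit square containing $z,y,x$ if they form a right angle, and a rectangle of $2\times3$ sites containing them if they are collinear. Then
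\[
|n_z(1-\Pi_{xy})|^2\;\leqslant\;C(\cT_W+\cV_W)\,.
\]
\end{lemma}

\begin{proof}
Both sides act on the finite-dimensional Fock space of $W$. It therefore suffices to show that $\cT_W\Psi=\cV_W\Psi=0$ implies $n_z(1-\Pi_{xy})\Psi=0$. For such $\Psi$ and every edge $\{i,j\}\subset W$, \eqref{eq:Txy} and \eqref{eq:TPi} give $n_in_j\Psi=0$ and $n_i\Psi=\Pi_{ij}n_j\Psi$.

Let $W$ be a square, with corners $1=z$, $2=y$, $3=x$, $4$ in cyclic order, and let $\Phi:=n_1\Psi$. Moving the atom once around the square gives $\Phi=\Pi_{12}\Pi_{23}\Pi_{34}\Pi_{41}\Phi$. This product represents a cyclic permutation of the sites $2,3,4$. As $n_2\Phi=0$, also $n_3\Phi=n_4\Phi=0$. Each of the three sites is thus empty or carries a pair, and permutations act on them as on $(\mathbb{C}^2)^{\otimes3}$. That space contains no antisymmetric tensor, so every cyclically invariant vector is symmetric. Hence $\Pi_{23}\Phi=\Phi$.

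If $z,y,x$ are collinear, let $z',y',x'$ be the parallel row of $W$. Then $n_z\Psi=\Pi_{zz'}\Pi_{z'y'}n_{y'}\Psi$. The vector $n_{y'}\Psi$ is invariant under $\Pi_{xy}$, by the first case applied to the square $y',y,x,x'$. Since $\Pi_{xy}$ commutes with $\Pi_{zz'}$ and $\Pi_{z'y'}$, the claim follows.
\end{proof}

\begin{corollary}\label{cor:X}
One has $\pm\cX\leqslant C(\cT+\cV+|1-\tau|\cA)$.
\end{corollary}

\begin{proof}
By \eqref{eq:FPi}, $F_{xy}=\tau\,o_xp_y(1-\Pi_{xy})+(1-\tau)o_xp_y$. Hence
\[
\|u_{x'}F_{xy}\Psi\|\;\leqslant\;\tau\|n_{x'}(1-\Pi_{xy})\Psi\|+|1-\tau|\,\|u_{x'}p_y\Psi\|\,.
\]
Now use $|\langle\cX\rangle|\leqslant\sum_y\sum_{x\neq x'}\|u_{x'}F_{xy}\Psi\|^2$ and Lemma \ref{lem:window}.
\end{proof}

This already suffices for $\tau\leqslant1$. The rest of the section is needed to reach the critical ratio.

\subsection{Long-range exchange and exclusion}~

Let $Q$ be a cube with $V=L^d$ sites, $L\geqslant3$, and set
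\[
n_Q:=\sum_{x\in Q}n_x\,,\qquad\cM_Q:=\frac1V\sum_{\substack{x,y\in Q\\x\neq y}}|n_x(1-\Pi_{xy})|^2\,.
\]

\begin{lemma}\label{lem:exchange}
On $\ker\cV_Q$ one has $2(n_Q-1)\leqslant\cM_Q\leqslant CL^2\cT_Q$.
\end{lemma}

\begin{proof}
\emph{Lower bound.} Let $B_s:=\sum_{x\in Q}\chi_x^s$. Let $N_0$ and $N_2$ be the numbers of empty sites and of pairs in $Q$. The operators $\chi_x^s$ are odd, so $B_s^*B_s+B_sB_s^*=n_Q+N_s$. Hence
\[
\sum_{x\neq y}(\chi_x^s)^*\chi_y^s\;=\;B_s^*B_s-n_Q\;\leqslant\;N_s\,.
\]
Since $N_0+N_2=V-n_Q$, \eqref{eq:TPi} and \eqref{eq:Tchi} give
\[
V\cM_Q\;\geqslant\;\sum_{x\neq y}\cT_{xy}\;\geqslant\;2(V-1)n_Q-2(V-n_Q)\;=\;2V(n_Q-1)\,.
\]

\emph{Upper bound.} Given $x\neq y$, join them by the path that adjusts the coordinates one after the other. Label its sites $0,\dots,m$, where $m\leqslant dL$. We factor the transposition of $x$ and $y$ into at most $4m$ transpositions of edges of the path. Write $h,s_1,\dots,s_m$ for the initial contents of the sites, and proceed in three passes.
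\begin{itemize}
\item[1.] Apply $(0,1),(1,2),\dots,(m-1,m)$. The result is $s_1,\dots,s_m,h$.
\item[2.] For $j=m-1,\dots,1$ apply $(j-1,j)$ and then $(j,j+1)$. The result is $s_m,h,s_1,\dots,s_{m-1}$.
\item[3.] Apply $(1,2),\dots,(m-1,m)$. The result is $s_m,s_1,\dots,s_{m-1},h$.
\end{itemize}
At each step the current position of $h$ lies on the transposed edge or is adjacent to it. Also, $h$ occupies each site during a bounded number of steps.

Let $\rho_k$ be the $k$-th transposition, $\pi_k:=\rho_k\cdots\rho_1$, and $z_k:=\pi_kx$, with $\pi_0$ the identity. Since $n_x\Gamma_{\pi_k}^{-1}=\Gamma_{\pi_k}^{-1}n_{z_k}$, a telescopic sum gives
\[
n_x(1-\Pi_{xy})\Psi\;=\;\sum_k\Gamma_{\pi_{k-1}}^{-1}\,n_{z_{k-1}}(1-\Gamma_{\rho_k})\Psi\,.
\]
For $z\in Q$ let $t(z)$ be the sum of $\langle\cT_{ij}\rangle$ over the edges of $Q$ within distance $3$ of $z$. The squared norm of the $k$-th summand is at most $Ct(z_{k-1})$. This follows from \eqref{eq:TPi} or from Lemma \ref{lem:window}, where $W$ can always be chosen inside $Q$. Therefore
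\[
\|n_x(1-\Pi_{xy})\Psi\|^2\;\leqslant\;CL\sum_{z\in\mathrm{path}}t(z)\,.
\]
Each $z$ lies on at most $dL^{d+1}$ of the paths, and $\sum_zt(z)\leqslant C\langle\cT_Q\rangle$. Summing over $x$ and $y$ completes the proof.
\end{proof}

\subsection{Contact estimates}~

\begin{proposition}\label{prop:contact}
For every integer $L\geqslant3$,
\[
\cA\;\leqslant\;C\big(L^2\,\cT+L^{-d}\,\cG+L^d\,\cV\big)\,.
\]
\end{proposition}

\begin{proof}
Let $Q$ be a cube of side $L$, and suppose first that $\cV_Q\Psi=0$. Given neighbours $z,y\in Q$, choose another neighbour $x\in Q$ of $y$. By \eqref{eq:FPi},
\[
p_y\;=\;\tfrac12\,o_xp_y(1-\Pi_{xy})+\big(1-o_x+\tfrac12o_xo_y\big)(p_y-p_x)\,.
\]
Hence
\begin{equation}\label{eq:up}
\|u_zp_y\Psi\|\;\leqslant\;\|n_z(1-\Pi_{xy})\Psi\|+\|(p_x-p_y)n_z\Psi\|\,.
\end{equation}
For $z'\in Q\setminus\{x,y\}$ write $n_z\Psi=\Pi_{zz'}n_{z'}\Psi+n_z(1-\Pi_{zz'})\Psi$, with $\Pi_{zz}:=1$. Since $\Pi_{zz'}$ commutes with $p_x$ and $p_y$,
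\[
\|(p_x-p_y)n_z\Psi\|\;\leqslant\;\|n_{z'}(p_x-p_y)\Psi\|+2\|n_z(1-\Pi_{zz'})\Psi\|\,.
\]
We square this, average over the $V-2\geqslant V/2$ choices of $z'$, insert the result into \eqref{eq:up}, and sum over $z$ and $y$. With Lemma \ref{lem:window} we obtain
\[
\cA_Q\;\leqslant\;C\big(\cT_Q+V^{-1}n_Q\cG_Q+\cM_Q\big)\qquad\textrm{on }\ker\cV_Q\,.
\]
The number $n_Q$ commutes with $\cG_Q$ and $\cT_Q$, and $0\leqslant\cG_Q\leqslant4dV$. By Lemma \ref{lem:exchange},
\[
V^{-1}n_Q\cG_Q\;\leqslant\;V^{-1}\cG_Q+4d\,(n_Q-1)_+\;\leqslant\;V^{-1}\cG_Q+CL^2\cT_Q\,.
\]
On the orthogonal complement of $\ker\cV_Q$ we simply use $\cA_Q\leqslant2dV\leqslant2dV\cV_Q$. Altogether,
\[
\cA_Q\;\leqslant\;C\big(L^2\cT_Q+L^{-d}\cG_Q+L^d\cV_Q\big)\,.
\]
Finally we sum over all translates of $Q$. Each site lies in $V$ of them, and each edge in at least $V/2$ and at most $V$ of them.
\end{proof}

For $d\geqslant3$ there is also an inequality of Hardy type, which is better when there are few pairs.

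\begin{proposition}\label{prop:hardy}
Let $d\geqslant3$ and $M\geqslant 1$. On the sectors with $\cN_b=M$,
\[
\cA\;\leqslant\;CM^{2/d}(\cT+\cV)\,.
\]
\end{proposition}

\begin{proof}
For each edge $e=\{z,z'\}$ fix an endpoint $z$ and set $\Phi_e:=n_z(1-\Pi_{zz'})\Psi$. By \eqref{eq:TPi}, $\sum_e\|\Phi_e\|^2\leqslant C\langle\cT+\cV\rangle$. Fix $y$, and let $f(z):=\|p_yn_z\Psi\|$ for $z\neq y$. This function is square summable. If $y\notin e$, the identity $n_z\Psi=\Pi_{zz'}n_{z'}\Psi+\Phi_e$ gives
\[
|f(z)-f(z')|\;\leqslant\;\|p_y\Phi_e\|\,.
\]

Let $z_0$ be a neighbour of $y$, and choose an orthant with vertex $z_0$ that points away from $y$. In it consider the random monotone path from $z_0$ generated by P\'olya's urn with $d$ colours. After $n$ steps its position is uniformly distributed on the $\binom{n+d-1}{d-1}$ sites of the orthant at distance $n$ from $z_0$. Hence an edge $e$ at distance $r=r(e,y)$ from $y$ is used with probability at most $Cr^{1-d}$. Since $f$ vanishes at infinity,
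\[
f(z_0)\;\leqslant\;C\sum_{e\not\ni y}r^{1-d}\,\|p_y\Phi_e\|\,.
\]

Let $L:=M^{1/d}$. Set $\omega(r):=Lr^{1-d}$ for $r\leqslant L$ and $\omega(r):=L^{2-d}$ for $r>L$. There are at most $Cr^{d-1}$ edges at distance $r$ from $y$, and $d\geqslant3$. Therefore $\sum_{e\not\ni y}r^{2-2d}/\omega(r)\leqslant C$, and by the Cauchy--Schwarz inequality
\[
f(z_0)^2\;\leqslant\;C\sum_{e\not\ni y}\omega(r)\,\|p_y\Phi_e\|^2\,.
\]
We now sum over $y$ and $z_0$. There are at most $M$ pairs, so for each $e$
\[
\sum_{y\notin e}\omega(r(e,y))\,p_y^*p_y\;\leqslant\;CL^2+L^{2-d}M\;\leqslant\;CL^2\,.
\]
Thus $\langle\cA\rangle\leqslant CL^2\sum_e\|\Phi_e\|^2$, as claimed.
\end{proof}

\section{Ground state energy and critical mass ratio}

\subsection{Absence of clusters}~

\begin{theorem}\label{thm:nobinding}
Let $d\geqslant2$ and $\theta\in(0,\frac12]$. There are $c_0,U_0>0$, depending only on $d$ and $\theta$, with the following property. Let $U\geqslant U_0$, $\tau\in[\theta,\theta^{-1}]$, and $M\geqslant1$, and assume that
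\[
\tau\;\leqslant\;1+c_0\,U^{-\frac{2}{d+2}}\,,\qquad\textrm{or that}\quad d\geqslant3\quad\textrm{and}\quad\tau\;\leqslant\;1+c_0\big(U^{-\frac{2}{d+2}}+M^{-\frac2d}\big)\,.
\]
Then $E(N,M)\geqslant-M\ve$ for all $N$, and
\[
E(N,M)\;=\;-M\ve\qquad\textrm{for all }N\geqslant M\,.
\]
\end{theorem}

\begin{proof}
We insert Lemma \ref{lem:leading}(i), Proposition \ref{prop:R}, and Corollary \ref{cor:X} into \eqref{eq:Htilde}. This gives
\[
\widetilde{\cH}\;\geqslant\;(U-C)\cV+\Big(\theta-\frac CU\Big)\cT+\Big(\frac{2\theta}U-\frac C{U^2}\Big)\cG+\Big(1-\tau-\frac{C|1-\tau|}U\Big)\cA\,.
\]
For $U_0$ large, therefore,
\begin{equation}\label{eq:main}
\widetilde{\cH}\;\geqslant\;\frac U2\,\cV+\frac\theta2\,\cT+\frac\theta U\,\cG-2(\tau-1)_+\,\cA\,.
\end{equation}
Proposition \ref{prop:contact} with $L=\lceil U^{1/(d+2)}\rceil$ yields
\[
U^{-\frac2{d+2}}\cA\;\leqslant\;C\big(\cT+U^{-1}\cG+U\cV\big)\,.
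\]
For $d\geqslant3$, Proposition \ref{prop:hardy} yields the same bound for $M^{-2/d}\cA$. Hence the right-hand side of \eqref{eq:main} is non-negative if $c_0$ is small enough. By unitary equivalence $H+\ve\cN_b\geqslant0$, and \eqref{eq:question} completes the proof.
\end{proof}

\subsection{Existence of clusters}~

The conditions on $\tau$ in Theorem \ref{thm:nobinding} have the correct order.

\begin{theorem}\label{thm:binding}
Let $d\geqslant2$ and $\theta\in(0,\frac12]$. There are $C_0,U_0>0$, depending only on $d$ and $\theta$, such that if $U\geqslant U_0$, $M\geqslant1$, and
\[
1+C_0\big(U^{-\frac2{d+2}}+M^{-\frac2d}\big)\;\leqslant\;\tau\;\leqslant\;\theta^{-1}\,,
\]
then $E(N,M)<-M\ve$ for all $N>M$.
\end{theorem}

\begin{proof}
Let $Q$ be a cube of side $L\geqslant1$. The restriction of $A$ to $Q$ has trace zero and lowest eigenvalue $-2d\cos\frac\pi{L+1}$. Consider the Slater determinant in which the $a$-particles fill $Q$, and the $b$-particles fill all the eigenvectors of this restriction except the lowest one. This state has one atom, no defect, and $L^d-1$ pairs. Hence, by Lemma \ref{lem:dimer},
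\begin{align*}
\langle\cH\rangle\;&=\;2d+(\lambda-U)(L^d-1)-2d\tau\cos\frac\pi{L+1}\\
&\leqslant\;-2d(\tau-1)+\frac C{(L+1)^2}+\frac{CL^d}U\,.
\end{align*}
Choose $L:=\lfloor\min\{M^{1/d},U^{1/(d+2)}\}\rfloor$. The last two terms are then at most $C(U^{-2/(d+2)}+M^{-2/d})$. If $C_0$ is large enough, we conclude that $E(L^d,L^d-1)<-(L^d-1)\ve$. By \eqref{eq:subadd} we may add $M-L^d+1$ dimers and $N-M-1$ atoms.
\end{proof}

\subsection{Consequences}~

\begin{corollary}\label{cor:clusters}
Let $d\geqslant2$, $\tau\in[\theta,\theta^{-1}]$, and $U\geqslant U_0$.
\begin{itemize}
\item[(i)] If $(N-M)(\tau-1)\leqslant0$, then $E(N,M)=-\min\{N,M\}\,\ve$. In particular, this holds for all $N,M$ when the masses are equal, and for all $\tau$ when $N=M$.
\item[(ii)] Let $\tau\geqslant1+2C_0U^{-2/(d+2)}$. Then there are $N_*>M_*\geqslant1$ such that $E(N_*,M_*)<-M_*\ve$, while every proper subsystem $(N,M)$ has $E(N,M)=-\min\{N,M\}\,\ve$. In particular, $E(N_*,M_*)$ lies strictly below every break-up threshold.
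\item[(iii)] In (ii) one has $M_*\leqslant C(\tau-1)^{-d/2}$. If $d\geqslant3$, also $M_*\geqslant c(\tau-1)^{-d/2}$.
\end{itemize}
\end{corollary}

\begin{proof}
(i) For $N\geqslant M$ and $\tau\leqslant1$ this is Theorem \ref{thm:nobinding}. For $N\leqslant M$ and $\tau\geqslant1$ we exchange the two species and divide $H$ by $\tau$. This replaces $(\tau,U)$ by $(1/\tau,U/\tau)$, so it only requires enlarging $U_0$. When $N=M$ or $\tau=1$, one of these two cases always applies.

(ii) By Theorem \ref{thm:binding}, $E(M+1,M)<-M\ve$ whenever $M\geqslant(2C_0/(\tau-1))^{d/2}$. Let $M_*$ be the least $M$ such that $E(N,M)<-M\ve$ for some $N$, and let $N_*$ be the least such $N$. Then $M_*\geqslant 1$, and $N_*>M_*$ by (i). For a proper subsystem with $N\geqslant M$, minimality and \eqref{eq:question} give $E(N,M)=-M\ve$. For one with $N<M$, part (i) applies. The energies of the two parts of any splitting thus add up to at least $-M_*\ve$.

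(iii) The upper bound was just shown. For $d\geqslant 3$, Theorem \ref{thm:nobinding} excludes binding whenever $M\leqslant(c_0/(\tau-1))^{d/2}$.
\end{proof}

\begin{remark}
At equal masses, Corollary \ref{cor:clusters}(i) gives the exact boundary of the empty phase in the plane of the chemical potentials. Indeed, $H-\mu_a\cN_a-\mu_b\cN_b\geqslant0$ on all sectors if and only if $\mu_a\leqslant0$, $\mu_b\leqslant0$, and $\mu_a+\mu_b\leqslant-\ve$. The boundary consists of three straight pieces, which correspond to the two kinds of free fermion and to the dimer.
\end{remark}

\begin{remark}
The substitution $a_x\mapsto\sigma_xa_x^*$ turns $H$, up to chemical potentials, into the \emph{repulsive} Hubbard Hamiltonian. The vacuum becomes the half-filled, fully polarised state, and the sector $(N,M)$ with $N\geqslant M$ becomes the sector with $M$ reversed spins and $N-M$ holes. For $\tau=1$ and large $U$, Theorem \ref{thm:nobinding} therefore says that the lowest excitation energy in this sector is exactly that of $M$ separate magnons and $N-M$ separate holes.
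\end{remark}

\end{document}
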